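\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ts}{\rightsquigarrow}

\title{Sharp Fluctuation Expansions for Nonlinear Stochastic Heat Equations:
Remainders, Lifetimes and the Critical Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

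\begin{document}
\maketitle

\begin{abstract}
We determine the size of the remainder in the higher order fluctuation expansions of Gess, Wu and Zhang for stochastic heat equations with non-conservative or conservative noise of intensity $\eps$ and correlation length $\delta$. Matching upper and lower bounds are proved at every order, pointwise and in negative Sobolev norms. They cover square-root coefficients and give necessary and sufficient scaling conditions. The lifetime of local solutions is shown to have a logarithmic threshold. For conservative noise, and for non-conservative noise in dimension $d\ge3$, the rescaled remainders have Gaussian limits, and a central limit theorem with a renormalized coefficient holds at the critical scaling. For conservative noise this last result covers the whole range of stochastic parabolicity.
\end{abstract}

\noindent\textbf{MSC 2020}: 60H15, 60F05.

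\tableofcontents

\section{Introduction}
Fluctuating continuum models describe the density of a particle system by a heat equation with a weak and nearly white noise. The intensity $\eps$ and the correlation length $\delta$ of the noise tend to zero together, and the behavior of the model depends on their relative size. We consider the It\^o equation
\begin{equation}\label{she}
\partial_tu=\Delta u+\eps^{1/2}D_i\big(G(u)\xi^\delta\big),\qquad u(0)=u_0\in L^\infty(\T^d),
\end{equation}
on $[0,T]\times\T^d$, where $\xi^\delta=\eta_\delta*\xi$ is space-time white noise mollified in space. In the non-conservative case ($i=1$), $\xi$ is scalar and $D_1=\mathrm{Id}$. In the conservative case ($i=2$), $\xi$ is $\R^d$-valued and $D_2=\nabla\cdot$.

Let $\bar u^0$ solve the heat equation with initial datum $u_0$. Matching powers of $\eps^{1/2}$ leads to coefficients $\bar u^{k+1}$, $k\ge0$, which solve $\partial_t\bar u^{k+1}=\Delta\bar u^{k+1}+D_i(\sigma_k\xi^\delta)$ with zero initial datum. Here
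\begin{equation}\label{sigma}
\sigma_0=G(\bar u^0),\qquad
\sigma_k=\sum_{l=1}^k\frac{G^{(l)}(\bar u^0)}{l!}\sum_{\substack{j_1+\dots+j_l=k\\ j_1,\dots,j_l\ge1}}\bar u^{j_1}\cdots\bar u^{j_l}.
\end{equation}
The remainder $w_n$ is defined by
\[
u=\bar u^0+\eps^{1/2}\bar u^1+\dots+\eps^{n/2}\bar u^n+\eps^{n/2}w_n .
\]
The strength of the singularity is measured by
\[
\beta=\frac d2+i-2,\qquad
K=\begin{cases}1,&\beta<0,\\ \log(1/\delta),&\beta=0,\\ \delta^{-2\beta},&\beta>0,\end{cases}
\qquad\lambda=\eps K .
\]
Thus $K=\delta^{-d}$ for conservative noise. The value $\beta<0$ occurs only for $i=d=1$, where the limit $\delta\to0$ is not singular. We put $\ell=1$ in that case and $\ell=\delta$ otherwise.

Gess, Wu and Zhang \cite{GWZ} proved for smooth $G$ that $w_n=O((\eps K^{n+1})^{1/2})$ when $\eps K^{n+1}\to0$. Their bound is pointwise for $i=1$ and in $L^p([0,T]\times\T^d)$ for $i=2$, and they argue informally that it is optimal. For irregular coefficients such as $G(u)=\sqrt u$ they proved $w_n\to0$ in probability for a stopped solution. This required the additional condition $\eps\delta^{-d}\to0$ for $i=1$, and $\eps\delta^{-d-2}\to0$ for $i=2$.

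Our first result gives the exact order of $w_n$, both pointwise and in the negative Sobolev spaces in which $\bar u^1$ has a limit. The hypotheses are listed in Section~\ref{ssec:ass}. H2 and H3 ask that $G$ be smooth globally, respectively near the range of $u_0$. H4 asks that $\beta\ge0$ and that $GG'(\bar u^0(t_0,x_0))\ne0$ at some point $(t_0,x_0)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

\begin{theorem}[Regular coefficients]\label{thm:reg}
Assume H1 and H2. Let $n\ge0$, $p\in[2,\infty)$ and $\kappa>\beta\vee0$. There are $\lambda_0,C>0$ such that, for both types of noise and whenever $\lambda\le\lambda_0$,
\begin{align}
\sup_{t\in(0,T],\,x\in\T^d}\|w_n(t,x)\|_p&\le C(\eps K^{n+1})^{1/2},\label{up1}\\
\Big\|\sup_{t\le T}\|w_n(t)\|_{H^{-\kappa}}\Big\|_p&\le C(\eps K^{n})^{1/2}.\label{up2}
\end{align}
If H4 holds as well, there is $c>0$ such that for $\lambda\le\lambda_0$ and all sufficiently small $\delta$,
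\begin{align}
\PP\big(|w_n(t_0,x_0)|\ge c(\eps K^{n+1})^{1/2}\big)&\ge c,\label{low1}\\
\PP\big(\|w_n(t_0)\|_{H^{-\kappa}}\ge c(\eps K^{n})^{1/2}\big)&\ge c.\label{low2}
\end{align}
\end{theorem}

For $i=1$, \eqref{up1} is essentially \cite[Theorem 1.1]{GWZ}. The other assertions are new. By \eqref{up2}, the expansion of order $n$ holds in the sense of distributions as soon as $\eps K^n\to0$, which saves a full power of $K$.

We turn to irregular coefficients. Under H3, $G$ is smooth on an interval $I_\gamma$ containing the range of $u_0$. Following \cite{GWZ}, we fix $G_0\in C_c^\infty(\R)$ with $G_0=G$ on $I_\gamma$ and let $\rho$ solve \eqref{she} with $G_0$ in place of $G$. For $i=2$ this presupposes the parabolicity condition
\begin{equation}\label{parab}
\eps\|\eta_\delta\|_{L^2}^2\Lip(G_0)^2<2 .
\end{equation}
The \emph{lifetime} $\tau$ is the infimum of the times $t\le T$ at which $\rho(t)$ fails to be $I_\gamma$-valued almost everywhere, with $\inf\emptyset=\infty$. The \emph{stopped solution} is $u(t)=\rho(t\wedge\tau)$.

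\begin{theorem}[Lifetime]\label{thm:life}
Assume H1 and H3. There are $\lambda_0,c,C>0$ with the following properties.
\begin{description}
\item[(i)] If $\lambda\le\lambda_0$, then $\PP(\tau\le T)\le C\ell^{-d-2}e^{-c/\lambda}$.
\item[(ii)] If $\beta\ge0$, $G$ has no zero in $I_\gamma$ and $\delta$ is sufficiently small, then
\[
\PP(\tau>t)\le\exp\big(-c\lfloor t/\delta\rfloor e^{-C/\lambda}\big),\qquad t\le T.
\]
\end{description}
\end{theorem}

So as $\delta\to0$, the solution survives with probability tending to one if $\eps K\log(1/\delta)$ stays below a small constant. In the setting of (ii), $\tau\to0$ in probability if this quantity stays above a large constant.

\begin{theorem}[Irregular coefficients]\label{thm:irr}
Assume H1 and H3.
\begin{description}
\item[(a)] All conclusions of Theorem~\ref{thm:reg} hold for the stopped solution, with $\lambda\le\lambda_0$ replaced by $\lambda\log(e/\ell)\le\lambda_0$.
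\item[(b)] Let $G$ be a Borel function on $\R$ of at most linear growth, and let $u$ be any global mild solution in the sense of Section~\ref{ssec:noise}. For $i=1$, all conclusions of Theorem~\ref{thm:reg} hold. For $i=2$ they hold with \eqref{up1} and \eqref{low1} replaced by upper and lower bounds of order $(\eps K^{n+1})^{1/2}$ for $\|w_n\|_{L^p(\Omega\times[0,T]\times\T^d)}$.
\end{description}
\end{theorem}

Part (b) has no logarithmic condition and does not require uniqueness. Part (a) removes the additional scaling conditions of \cite[Theorem 1.3]{GWZ} for $n\ge1$, and the condition that remains is necessary.

\begin{corollary}[Optimal scaling regimes]\label{cor}
Assume H1, H3 and H4, and that $G$ has no zero in $I_\gamma$. Let $u$ be the stopped solution, $\kappa>\beta$, and $(\eps,\delta)\to(0,0)$.
\begin{description}
\item[(i)] Let $n\ge1$. Then $\PP(\tau>T)\to1$ and $w_n(t_0,x_0)\to0$ in probability if and only if $\eps K^{n+1}\to0$.
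\item[(ii)] Let $n\ge2$. Then $\PP(\tau>T)\to1$ and $w_n\to0$ in probability in $C([0,T];H^{-\kappa})$ if and only if $\eps K^{n}\to0$.
\end{description}
\end{corollary}

The last theorem identifies the limit of the remainder and describes the critical scaling, where $\lambda$ does not vanish. Let $\beta>0$, $R=\eta*\eta$, and let $\mathsf P_r$ be the heat kernel on $\R^d$. Put
\[
\Gamma=\int_0^\infty\!\!\int_{\R^d}\mathsf P_{2r}R\,dy\,dr\quad(i=1),\qquad \Gamma=\tfrac12R(0)\quad(i=2).
\]
Section~\ref{sec:limit} constructs two stationary fields on $\R\times\R^d$. The first, $\Sigma_{n,a}$, is the analogue of $\sigma_n$ for $\delta=1$ and $\bar u^0\equiv a$. The second, $Z_a$, is a solution with mean $a$ of $\partial_tZ=\Delta Z+\lambda_*^{1/2}D_i(G(Z)\xi^1)$. For a stationary field $\Phi$ and a continuous function $\nu\ge0$, define $\mathfrak m(\Phi)$ and the Gaussian field $\mathcal U[\nu]$ by
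\[
\mathfrak m(\Phi)=\int_{\R^d}R(y)\E[\Phi(0,0)\Phi(0,y)]\,dy,\qquad
\partial_t\mathcal U=\Delta\mathcal U+D_i\big(\nu(\bar u^0)^{1/2}\xi\big),\quad\mathcal U(0)=0 .
\]

\begin{theorem}[Gaussian limits]\label{thm:lim}
Assume H1, $\beta>0$ and $\kappa>\beta+1$. The following limits hold in law in $C([0,T];H^{-\kappa})$ as $\delta\to0$.
\begin{description}
\item[(i)] Assume H3 and let $\nu_n(a)=\mathfrak m(\Sigma_{n,a})$, $n\ge0$. Then $\nu_n(a)>0$ whenever $GG'(a)\ne0$, and
\[
K^{-n/2}\bar u^{n+1}\Rightarrow\mathcal U[\nu_n].
\]
Moreover, $(\eps K^n)^{-1/2}w_n\Rightarrow\mathcal U[\nu_n]$ for the solutions of Theorems~\ref{thm:reg} and~\ref{thm:irr}(b) if $\lambda\to0$, and for the stopped solution if $\lambda\log(1/\delta)\to0$.
\item[(ii)] Let $G$ be Lipschitz and $\lambda\to\lambda_*$, where $\lambda_*\Gamma\Lip(G)^2<1$. Then
\[
\eps^{-1/2}(u-\bar u^0)\Rightarrow\mathcal U[\nu_*],\qquad\nu_*(a)=\mathfrak m(G(Z_a)).
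\]
\end{description}
\end{theorem}

For $i=2$, the condition in (ii) is the limiting form of the parabolicity condition, and Example~\ref{ex:lin} shows that it cannot be relaxed in general. Part (i) addresses the question, raised in \cite{GWZ}, of what the higher coefficients mean at $\delta=0$: they converge in law after a multiplicative renormalization.

Three points are left open. The constants $c$ and $C$ in Theorem~\ref{thm:life} do not match. We do not construct global solutions of the conservative It\^o equation with a square-root coefficient; Theorem~\ref{thm:irr}(b) applies to any that exist, and to Lipschitz regularizations. Finally, for $\beta=0$ we obtain the order of the remainder but not its limit.

\subsection{Applications}
The results cover the four models treated in \cite{GWZ}; see Section~\ref{sec:app}. For the two-dimensional Dawson--Watanabe and Fleming--Viot equations, the polynomial condition $\eps\delta^{-2}\to0$ is replaced by $\eps\log^{n+1}(1/\delta)\to0$ for $n\ge1$. For the Dean--Kawasaki equation with $\eps=1/N$, the first order expansion holds in distributions when $N\delta^d/\log(1/\delta)\to\infty$. The conditions in \cite{GWZ} for first order are $N\delta^{d+2}\to\infty$ and $N\delta^{2d}\to\infty$.

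\subsection{Comments on the literature}
The expansion, the cut-off $G_0$ and the stopping time are taken from \cite{GWZ}. Central limit theorems for conservative equations with Stratonovich noise are proved in \cite{DFG,ClF}, and the condition $\eps\delta^{-d-2}\to0$ also appears in the recent work \cite{DWZ}. Our theorems concern It\^o noise only.

Exponential bounds on the negative part are known for finite difference \cite{CoF} and spectral \cite{DDP} approximations of the Dean--Kawasaki equation. The latter work already uses the condition $N\gtrsim\delta^{-d}\log(1/\delta)$, and Theorem~\ref{thm:life}(i) is the analogue of these bounds for \eqref{she}. In those models the discretization or mollification acts on the whole noise term. In \eqref{she} it acts on $\xi$ alone, so the divergence costs a full derivative of $G(u)$. We know of no earlier converse such as Theorem~\ref{thm:life}(ii). Comparison arguments like that of Lemma~\ref{lem:wp} are standard; see \cite{DKP}.

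For $i=1$, Theorem~\ref{thm:lim}(ii) and the formula for $\nu_*$ are due to Gu and Li \cite{GL}, on $\R^d$ with constant initial data and sufficiently small coupling. See also \cite{GHL}, and \cite{Tao,DuG} for $d=2$. For conservative noise, a Gaussian limit with an effective variance was obtained for a linear advection--diffusion equation in \cite{KLM}. We are not aware of a previous result for nonlinear $G$. The emergence of a new white noise in Theorem~\ref{thm:lim}(i) is an instance of variance renormalization \cite{Hai,DaG}. Our proof adapts stochastic two-scale convergence \cite{BMW}.

\subsection{Structure of the paper}
Section~\ref{sec:pre} fixes the setting, and Section~\ref{sec:conv} collects estimates for stochastic convolutions. Theorem~\ref{thm:life} is proved in Section~\ref{sec:wp}. Section~\ref{sec:coef} bounds the coefficients from above and below. Sections~\ref{sec:smooth} and~\ref{sec:irr} treat smooth and non-smooth $G$. Section~\ref{sec:limit} proves Theorem~\ref{thm:lim}, and Section~\ref{sec:app} contains examples.

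\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
We work on a filtered probability space satisfying the usual conditions. We write $L^2=L^2(\T^d)$ with $\T^d=\R^d/\mathbb Z^d$, and $\LL^p$ for the predictable elements of $L^p(\Omega\times[0,T]\times\T^d)$. Constants $c,C$ never depend on $\eps>0$ or $\delta\in(0,1/2]$. In Lemmas~\ref{lem:pt} and~\ref{lem:apriori} they do not depend on $p$ either.

Let $P_r$ be the heat kernel on $\T^d$. Put $q_r=P_r$ and $D_1^*=\mathrm{Id}$ for $i=1$, and $q_r=\nabla P_r$ and $D_2^*=-\nabla$ for $i=2$. For $0<r\le T$, $j\ge0$ and $b\ge0$,
\begin{equation}\label{heat}
\int|y|^b|\nabla^jP_r(y)|\,dy\le Cr^{(b-j)/2},\qquad\|\nabla^jq_r\|_{L^2}^2\le Cr^{-\beta-1-j},
\end{equation}
and for all sufficiently small $r$,
\begin{equation}\label{heatlow}
\int_{|y|\le\sqrt r}|q_r(y)|^2dy\ge cr^{-\beta-1}.
\end{equation}

\subsection{Assumptions}\label{ssec:ass}
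\begin{description}
\item[Hypothesis H1] $u_0\in L^\infty(\T^d)$. Its essential infimum and supremum are denoted by $a_-$ and $a_+$.
\item[Hypothesis H2] $G\in C^\infty(\R)$, and $G^{(l)}$ is bounded for every $l\ge1$.
\item[Hypothesis H3] $G\in C^\infty(I_\gamma)$ for some $\gamma>0$, where $I_\gamma=[a_--\gamma,a_++\gamma]$.
\item[Hypothesis H4] $\beta\ge0$, and $GG'(\bar u^0(t_0,x_0))\ne0$ for some $(t_0,x_0)\in(0,T]\times\T^d$.
\end{description}
Since $a_-\le\bar u^0\le a_+$, the coefficients $\bar u^k$ are well defined under H3 and are the same for $G$ and $G_0$. A condition like H4 is needed for lower bounds, since $\bar u^2=0$ if $GG'(\bar u^0)\equiv0$.

\subsection{The noise and mild solutions}\label{ssec:noise}
Let $\eta$ be an even probability density on $\R^d$ with $e^{c|x|}\eta\in H^1(\R^d)$ for some $c>0$. Let $\eta_\delta$ be the periodization of $\delta^{-d}\eta(\cdot/\delta)$. Then $\|\eta_\delta\|_{L^1}=1$, $\delta^d\|\eta_\delta\|_{L^2}^2\to R(0)$ as $\delta\to0$, and
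\begin{equation}\label{eta}
\|\eta_\delta\|_{L^2}^2\le C\delta^{-d},\qquad\|\nabla\eta_\delta\|_{L^2}^2\le C\delta^{-d-2},\qquad\int|y|\eta_\delta(y)\,dy\le C\delta .
\end{equation}
This includes the kernels of $(1-\delta^2\Delta)^{-m}$ used in \cite{GWZ} when $4m>d+2$. That is the range in which the second bound of \eqref{eta}, also used there, is valid.

Let $W$ be the cylindrical Wiener process with $\xi=\partial_tW$. For predictable $g$ set
\[
\I[g](t,x)=\int_0^t\big\langle\eta_\delta*\big(q_{t-s}(x-\cdot)g(s)\big),dW(s)\big\rangle .
\]
For smooth $\phi$ this gives
\begin{equation}\label{weak}
\langle\I[g](t),\phi\rangle=\int_0^t\big\langle\eta_\delta*\big(g(s)\,D_i^*P_{t-s}*\phi\big),dW(s)\big\rangle .
\end{equation}
We have $\bar u^{k+1}=\I[\sigma_k]$, and a mild solution is a predictable field with $u=\bar u^0+\eps^{1/2}\I[G(u)]$. In Theorem~\ref{thm:irr}(b) we require, for every $p<\infty$, that $\sup_{t,x}\|u(t,x)\|_p<\infty$ if $i=1$ and that $u\in\LL^p$ if $i=2$. No uniformity in $\eps,\delta$ is assumed.

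The Burkholder--Davis--Gundy inequality with the constant $2\sqrt p$ of \cite{CK}, followed by Minkowski's inequality, gives
\begin{equation}\label{bdg}
\Big\|\int\langle h(s),dW(s)\rangle\Big\|_p^2\le4p\int\big\|\,\|h(s)\|_{L^2}\big\|_p^2\,ds,\qquad p\ge2 .
\end{equation}

\section{Estimates for stochastic convolutions}\label{sec:conv}
\subsection{Pointwise estimates}
Let $f$ be a deterministic function and $g$ a random field on $\T^d$. For $p\ge2$, the inequalities of Minkowski and Young yield
\begin{equation}\label{young}
\big\|\,\|\eta_\delta*(fg)\|_{L^2}\big\|_p\le\min\big(\|\eta_\delta\|_{L^1}\|f\|_{L^2},\|\eta_\delta\|_{L^2}\|f\|_{L^1}\big)\sup_y\|g(y)\|_p ,
\end{equation}
and the same holds with any other kernel in place of $\eta_\delta$. If $\chi$ is either $\eta_\delta$ or the Dirac mass at $0$, then
\begin{equation}\label{comm}
\big\|\eta_\delta*((\chi*f)g)-f\,(\eta_\delta*g)\big\|_{L^2(\Omega\times\T^d)}\le C\delta\|\nabla f\|_{L^2}\sup_y\|g(y)\|_2 .
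\end{equation}
Indeed, the function on the left is the average of $(f(\cdot-y-y')-f)\,g(\cdot-y)$ with respect to $\eta_\delta(y)dy\,\chi(dy')$, and $\|f(\cdot-y-y')-f\|_{L^2}\le(|y|+|y'|)\|\nabla f\|_{L^2}$.

For conservative noise, the missing derivative is recovered from H\"older continuity with values in $L^p(\Omega)$. Let $\omega(t)=\ell^{-1}+\theta t^{-1/2}$. We take $\theta=0$ if $i=1$ or if $u_0$ is constant, and $\theta=1$ otherwise. With suprema over $t\in(0,T]$ and $x,y\in\T^d$, define
\[
\tn{g}_p=\sup_{t,x}\|g(t,x)\|_p+(i-1)\sup_{t,\,x\ne y}\frac{\|g(t,x)-g(t,y)\|_p}{(\omega(t)|x-y|)^{1/2}} .
\]
For Lipschitz $F$ we have
\begin{equation}\label{alg}
\tn{fg}_p\le\tn f_{2p}\tn g_{2p},\qquad\tn{F(g)}_p\le C_F(1+\tn g_p),\qquad\tn{\bar u^0}_p\le C .
\end{equation}
The last bound follows from $|\bar u^0(t,x)-\bar u^0(t,y)|\le C\min(1,t^{-1/2}|x-y|)$. The next lemma holds for either value of $\theta$ when $i=2$.

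\begin{lemma}\label{lem:pt}
Let $p\ge2$ and $X=\I[g]$. Then $\tn X_p\le C\sqrt{pK}\,\tn g_p$, and for $0<t\le t'\le T$,
\[
\|X(t',x')-X(t,x)\|_p\le C\sqrt{pK}\,\tn g_p\,\omega(t)^{1/2}\big(|x'-x|+|t'-t|^{1/2}\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\tn g_p=1$. Regard $F_s(y)=g(s,y)\eta_\delta(y-\cdot)$ as a function of $y$ with values in $\mathbb B=L^p(\Omega;L^2)$. The integrand of $X(t,x)$ is $(q_{t-s}*F_s)(x)$. We claim that for $j=0,1$,
\begin{equation}\label{b}
\|(\nabla^jq_r*F_s)(x)\|_{\mathbb B}^2\le Cr^{-j}b(r,s),\qquad
b(r,s)=\begin{cases}\min(r^{-\beta-1},\delta^{-d}),&i=1,\\ \min(r^{-\beta-1},K\omega(s)r^{-1/2}),&i=2.\end{cases}
\end{equation}
All of this follows from \eqref{young} and \eqref{heat}, except for the second entry when $i=2$. In that case \eqref{eta} gives
\[
\|F_s(y)-F_s(y')\|_{\mathbb B}\le C\delta^{-d/2}\big((\omega(s)|y-y'|)^{1/2}+\min(1,|y-y'|/\delta)\big)\le C(K\omega(s)|y-y'|)^{1/2}.
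\]
Since $\nabla^jq_r$ has mean zero, we may subtract $F_s(x)$ from $F_s$ and apply \eqref{heat} with $b=1/2$. This proves \eqref{b}.

Next we show that for $h>0$,
\begin{equation}\label{bint}
\int_0^tb(r,t-r)\,dr\le CK,\qquad\int_0^tb(r,t-r)\min(1,h^2/r)\,dr\le CK\omega(t)h .
\end{equation}
For the first bound, split the integral at $r=\delta^2$ and use $\int_0^tr^{-1/2}(t-r)^{-1/2}dr=\pi$. For the second, note that $\int_0^\infty r^{-1/2}\min(1,h^2/r)dr=4h$, which settles $i=d=1$. If $i=1$ and $d\ge2$, use $\min(1,h^2/r)\le hr^{-1/2}$ to get the bound $Ch\delta^{1-d}\le CKh/\delta$. If $i=2$, the part $r\le t/2$ is at most $CK\omega(t)h$, because $\omega(t-r)\le\sqrt2\,\omega(t)$ there. The part $r>t/2$ is at most $CKht^{-1}\int_0^{t/2}\omega(s)ds\le CK\omega(t)h$.

By \eqref{b}, the squared $\mathbb B$-norm of the increment of $q_r*F_s$ over a distance $h$ is at most $Cb(r,s)\min(1,h^2/r)$. Hence \eqref{bdg} and \eqref{bint} give the bounds on $X$ and on its spatial increments. For $t'=t+h^2$, write $X(t')$ as $P_{h^2}*X(t)$ plus the stochastic integral over $[t,t']$. The difference $P_{h^2}*X(t)-X(t)$ is controlled by the spatial increments and \eqref{heat}. The remaining integral is controlled by $\int_0^{h^2}b(r,t'-r)dr\le CK\omega(t')h\le CK\omega(t)h$, which follows from \eqref{bint}.
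\end{proof}

\subsection{Integrated estimates}
Let $(e_m)_{m\in\mathbb Z^d}$ be the real trigonometric basis of $L^2$, with $-\Delta e_m=\mu_me_m$, and let $\langle m\rangle=1+|m|$. By \eqref{weak},
\begin{equation}\label{modes}
X_m(t):=\langle\I[g](t),e_m\rangle=\int_0^te^{-\mu_m(t-r)}dM_m(r),\qquad
M_m(t)=\int_0^t\langle\eta_\delta*(gD_i^*e_m),dW\rangle .
\end{equation}
The bracket of $M_m$ grows at rate at most $C\langle m\rangle^{2i-2}\|g(r)\|_{L^2}^2$.

\begin{lemma}\label{lem:neg}
If $p\ge6$ and $\kappa>\beta+6/p$, then $\big\|\sup_{t\le T}\|\I[g](t)\|_{H^{-\kappa}}\big\|_p\le C\|g\|_{\LL^p}$.
\end{lemma}
\begin{proof}
We have $X_m(t)-X_m(s)=\int h\,dM_m$ for a deterministic $h$ with $|h|\le1$ and $\int h^2\le C\min(\langle m\rangle^{-2},|t-s|)$. By \eqref{bdg} and H\"older's inequality in time,
\[
\|X_m(t)-X_m(s)\|_p\le C\langle m\rangle^{i-1}\Big(\int h^2\Big)^{\frac12-\frac1p}\|g\|_{\LL^p}\le C\langle m\rangle^{i-2+6/p}|t-s|^{2/p}\|g\|_{\LL^p}.
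\]
The squares are summable against $\langle m\rangle^{-2\kappa}$. Kolmogorov's criterion in $H^{-\kappa}$ concludes the proof.
\end{proof}

\begin{lemma}\label{lem:L2}
We have $\|\I[g]\|_{\LL^2}^2\le\Gamma_\delta K\|g\|_{\LL^2}^2$, where
\[
\Gamma_\delta K=\int_0^T\|P_r*\eta_\delta\|_{L^2}^2dr\quad(i=1),\qquad\Gamma_\delta K=\tfrac12\|\eta_\delta\|_{L^2}^2\quad(i=2).
\]
Moreover $\Gamma_\delta\le C$, and $\Gamma_\delta\to\Gamma$ as $\delta\to0$ if $\beta>0$. For $i=2$,
\begin{equation}\label{H1}
2\|\nabla\I[g]\|_{\LL^2}^2\le\|\eta_\delta\|_{L^2}^2\|\nabla g\|_{\LL^2}^2+\|\nabla\eta_\delta\|_{L^2}^2\|g\|_{\LL^2}^2 .
\end{equation}
\end{lemma}
\begin{proof}
By It\^o's isometry, $\E\|\I[g](t)\|_{L^2}^2=\int_0^t\!\int\E\|q_{t-s}*(g(s)\eta_\delta(\cdot-z))\|_{L^2}^2\,dz\,ds$. For $i=2$, integrate in $t$ and use $\int_0^\infty\|\nabla P_r*f\|_{L^2}^2dr\le\frac12\|f\|_{L^2}^2$. The same argument applied to $\nabla(g\,\eta_\delta(\cdot-z))$ gives \eqref{H1}, since $\int\eta_\delta\nabla\eta_\delta=0$.

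For $i=1$, the integral over $z$ is the quadratic form in $g(s)$ with the nonnegative convolution kernel $P_{2(t-s)}\cdot(\eta_\delta*\eta_\delta)$. This kernel has mass $\|P_{t-s}*\eta_\delta\|_{L^2}^2$, so Young's inequality gives the bound. The estimate $\Gamma_\delta\le C$ follows from \eqref{heat} and \eqref{eta}. If $d\ge3$, scaling gives
\[
\Gamma_\delta=\int_0^{T/\delta^2}\sum_{m\in\mathbb Z^d}(\mathsf P_{2r}*R)(m/\delta)\,dr .
\]
The integrand is at most $C\min(1,r^{-d/2})$, and dominated convergence applies.
\end{proof}

\section{Well-posedness and the lifetime of local solutions}\label{sec:wp}
\subsection{Global solutions for Lipschitz coefficients}
Let $G$ be Lipschitz with constant $L$. For $i=1$ it is classical \cite{Dal} that \eqref{she} has a unique solution for all $\eps,\delta$, and that $u-\bar u^0$ is continuous. For either noise, Lemma~\ref{lem:L2} shows that the Picard iterates
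\begin{equation}\label{picard}
\rho_0=\bar u^0,\qquad\rho_{j+1}=\bar u^0+\eps^{1/2}\I[G(\rho_j)]
\end{equation}
converge geometrically in $\LL^2$ to the unique solution whenever $\lambda\Gamma_\delta L^2<1$. For $i=2$ this is condition \eqref{parab}.

\begin{lemma}\label{lem:wp}
Let $i=2$ and $\eps\|\eta_\delta\|_{L^2}^2L^2<2$. Then $\nabla u\in\LL^2$, and $u$ has continuous paths in $L^2$. If $G$ satisfies H2 and $u,\tilde u$ are solutions with $u_0\le\tilde u_0$, then almost surely $u(t)\le\tilde u(t)$ for all $t$.
\end{lemma}
\begin{proof}
Since $\nabla\bar u^0\in\LL^2$, \eqref{H1} shows that $\nabla\rho_j$ is bounded in $\LL^2$. So $u$ is a variational solution with values in $H^1$. It is therefore continuous in $L^2$, and It\^o's formula \cite{Kry2} applies to $\int\psi(u-\tilde u)$ whenever $\psi\in C^2$, $\psi''$ is bounded and $\psi(0)=\psi'(0)=0$.

Take such a $\psi$ with $0\le\psi''\le2h^{-1}1_{[0,h]}$ and $\int\psi''=1$. Put $v=u-\tilde u$ and $g=G(u)-G(\tilde u)$. Then
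\[
\E\int\psi(v(t))=\E\int_0^t\!\!\int\psi''(v)\Big(-|\nabla v|^2+\frac\eps2\|\eta_\delta\|_{L^2}^2|\nabla g|^2+\frac\eps2\|\nabla\eta_\delta\|_{L^2}^2g^2\Big).
\]
We have $|g|\le L|v|$ and $|\nabla g|\le L|\nabla v|+C|v||\nabla\tilde u|$. By the strict parabolicity condition and Young's inequality, the bracket is at most $C_{\eps,\delta}v^2(1+|\nabla\tilde u|^2)$. Since $\psi''(v)v^2\le2h$, letting $h\to0$ gives $\E\int v(t)^+=0$.
\end{proof}

\begin{lemma}\label{lem:apriori}
There is $c_0>0$ such that, if $p\ge2$ and $p\lambda\le c_0$, then $v=u-\bar u^0$ satisfies $\tn v_p\le C\sqrt{p\lambda}$ and, for $0<t\le t'\le T$,
\[
\|v(t',x')-v(t,x)\|_p\le C\sqrt{p\lambda}\;\omega(t)^{1/2}\big(|x'-x|+|t'-t|^{1/2}\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:pt} and \eqref{alg} give $\tn{\rho_{j+1}-\bar u^0}_p\le C\sqrt{p\lambda}\,(1+\tn{\rho_j-\bar u^0}_p)$. For small $c_0$, both claimed bounds therefore hold for $\rho_j-\bar u^0$, uniformly in $j$. The $\rho_j$ are then locally equicontinuous as maps from $(0,T]\times\T^d$ to $L^2(\Omega)$, and they converge in $\LL^2$. Hence they converge in $L^2(\Omega)$ at every point. Fatou's lemma passes the bounds to the limit.
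\end{proof}

In particular, for small $\lambda$ the solution has a version that is continuous on $(0,T]\times\T^d$. We always use this version.

\subsection{Proof of Theorem~\ref{thm:life}}
The process $\rho$ is continuous in $L^2$, and the $I_\gamma$-valued functions form a closed subset of $L^2$. So $\tau$ is a stopping time and the stopped solution is $I_\gamma$-valued.

\begin{proof}[Proof of (i)]
For $i=1$ put $v=\rho-\bar u^0$. Then $\tau=\infty$ as soon as $\sup|v|\le\gamma$. For $i=2$, Lemma~\ref{lem:wp} gives $\rho^-\le\rho\le\rho^+$, where $\rho^\pm$ are the solutions started from the constants $a_\pm$. Then $\tau=\infty$ as soon as both fields $v=\rho^\pm-a_\pm$ satisfy $\sup|v|\le\gamma$. In all cases Lemma~\ref{lem:apriori} applies to $v$ with $\theta=0$, that is, with $\omega=\ell^{-1}$.

Cover $[0,T]\times\T^d$ by $C\ell^{-d-2}$ parabolic cubes $Q$ of size at most $\ell$. In a dyadic chaining of $Q$, generation $j$ has at most $C2^{j(d+2)}$ links, each of parabolic length at most $C2^{-j}\ell$. Thus for $4(d+2)\le p\le c_0/\lambda$,
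\[
\Big\|\sup_Q|v|\Big\|_p\le C\sqrt{p\lambda}\sum_{j\ge0}2^{j(d+2)/p-j/2}\le C_1\sqrt{p\lambda},
\]
with $C_1$ independent of $p$. Choose $p=c/\lambda$ with $c=\min(c_0,\gamma^2/(eC_1)^2)$, which is admissible for small $\lambda$. Markov's inequality gives $\PP(\sup_Q|v|>\gamma)\le e^{-p}$, and we sum over $Q$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $t_1\in[\delta,T]$ and let $A$ be a large constant. For $s\in[t_1-\delta,t_1-A\delta^2]$, the process $N_s=\langle\rho(s),P_{t_1-s}\rangle$ is a continuous martingale with
\[
d\langle N\rangle_s=\eps\big\|\eta_\delta*\big(q_rG_0(\rho(s))\big)\big\|_{L^2}^2ds,\qquad r=t_1-s .
\]
For $s<\tau$, the function $G_0(\rho(s))$ is bounded, has a fixed sign and is bounded away from zero. The same is then true of its convolution with $\eta_\delta$. We apply \eqref{comm} pathwise and use \eqref{heat} and \eqref{heatlow}. For $A$ large this gives
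\[
\big\|\eta_\delta*\big(q_rG_0(\rho(s))\big)\big\|_{L^2}\ge r^{-(\beta+1)/2}\big(c-C\delta r^{-1/2}\big)\ge\tfrac c2\,r^{-(\beta+1)/2}.
\]
On $\{\tau>t_1\}$ and for small $\delta$, the bracket of $N$ therefore increases by at least $c\eps\int_{A\delta^2}^\delta r^{-\beta-1}dr\ge c_1\lambda$. On the same event $N$ stays in $I_\gamma$, because $P_r$ is a probability density.

By the Dambis--Dubins--Schwarz theorem, $N-N_{t_1-\delta}$ is a time change of a Brownian motion $B$ that is independent of $\mathcal F_{t_1-\delta}$. Hence
\[
\PP(\tau>t_1)\le\PP(\tau>t_1-\delta)\,\PP\big(|B_{c_1\lambda}|\le|I_\gamma|\big)\le\PP(\tau>t_1-\delta)\big(1-ce^{-C/\lambda}\big).
\]
Iterating $\lfloor t/\delta\rfloor$ times proves the claim.
\end{proof}

\section{Exact speed of divergence of the expansion coefficients}\label{sec:coef}
In this section we assume H1 and H3. An induction on $k$, using \eqref{sigma}, \eqref{alg} and Lemma~\ref{lem:pt}, gives
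\begin{equation}\label{coefup}
\tn{\bar u^k}_p+\tn{\sigma_k}_p\le C_{k,p}K^{k/2},\qquad k\ge0,\ p\ge2 .
\end{equation}
For a lower bound we must exclude cancellations between the terms of \eqref{sigma}. We project onto the highest Wiener chaos and condition on the noise in a window lying well before the observation time. Every factor in \eqref{sigma} then pays for the time gap, so the term with $l=1$ dominates.

\begin{proposition}\label{prop:low}
Assume H4 and let $k\ge0$, $\kappa\ge0$. There are $c>0$ and a neighborhood $O$ of $(t_0,x_0)$ in $(0,T]\times\T^d$ such that for all sufficiently small $\delta$ and all $(t,x)\in O$,
\[
\|(\eta_\delta*\sigma_k)(t,x)\|_2^2\ge cK^k,\qquad\|\bar u^{k+1}(t,x)\|_2^2\ge cK^{k+1},\qquad\E\|\bar u^{k+1}(t_0)\|_{H^{-\kappa}}^2\ge cK^k .
\]
\end{proposition}
\begin{proof}
The fields $\bar u^k$ and $\sigma_k$ lie in the sum of the Wiener chaoses of $W$ of order at most $k$. Let $\hat u^k$ and $\hat\sigma_k$ be their components of order $k$. Then $\hat u^{k+1}=\I[\hat\sigma_k]$, and $\hat\sigma_k$ is given by \eqref{sigma} with Wick products $\hat u^{j_1}\diamond\dots\diamond\hat u^{j_l}$ in place of the products.

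For a time interval $J$, let $E_J$ be the conditional expectation given the increments of $W$ in $J$. On multiple Wiener integrals, $E_J$ restricts all time variables of the kernel to $J$. This has three consequences (see \cite{Jan}). First, $E_J$ distributes over Wick products. Second, $E_J\int\langle h,dW\rangle=\int_J\langle E_Jh,dW\rangle$ for integrands adapted to $W$. Third, for non-overlapping intervals the $E_J$ map centered variables into mutually orthogonal subspaces. We also use that the $L^2(\Omega)$-norm of a Wick product of fixed order is at most a constant times the product of the norms.

We prove the following statement by induction on $k$.
\begin{description}
\item[$(A_k)$] There are $c_k>0$ and a neighborhood $O_k$ of $(t_0,x_0)$ such that, for small $\delta$,
\[
\big\|E_{[t-h_k,t]}(\eta_\delta*\hat\sigma_k)(t,x)\big\|_2^2\ge c_kK^k\quad\text{on }O_k .
\]
Here $h_k=M_k\delta^2$ with a constant $M_k\ge1$ if $\beta>0$, and $h_k=\delta^{1/(k+1)}$ if $\beta=0$.
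\end{description}
Choose $O_0$ so that $t\ge t_0/2$ and $|GG'(\bar u^0)|\ge c$ on $O_0$. Then $(A_0)$ holds, since $\sigma_0$ is deterministic and Lipschitz in space for $t\ge t_0/2$.

Assume $(A_k)$. Let $O_{k+1}$ be a neighborhood of $(t_0,x_0)$ with compact closure in the interior of $O_k$. Fix $(t,x)\in O_{k+1}$, and let
\[
h_k\le r\le\delta^{1/(k+2)},\qquad J=[t-3r,t-r].
\]
The constants in Steps 1 and 2 do not depend on $r$.

\textbf{Step 1. The linear term.} By It\^o's isometry, \eqref{young}, \eqref{heat} and \eqref{coefup},
\begin{equation}\label{win}
\sup_y\|E_J\hat u^j(t,y)\|_2^2\le Cr^{-\beta}K^{j-1},\qquad1\le j\le k+1 .
\end{equation}
Let $\chi$ be $\eta_\delta$ or the Dirac mass. By It\^o's isometry again,
\[
\|E_J(\chi*\hat u^{k+1})(t,x)\|_2^2\ge\int_{t-2r}^{t-r}\big\|\eta_\delta*\big((\chi*q_{t-s})(x-\cdot)E_J\hat\sigma_k(s)\big)\big\|_{L^2(\Omega\times\T^d)}^2ds .
\]
By \eqref{comm}, the function inside the norm equals $q_{t-s}(x-\cdot)\,E_J(\eta_\delta*\hat\sigma_k)(s)$ up to an error of norm at most $C\delta r^{-\beta/2-1}K^{k/2}$. For $s\in[t-2r,t-r]$ we have $[s-h_k,s]\subset J$. For small $\delta$ we also have $(s,z)\in O_k$ whenever $|z-x|\le\sqrt{t-s}$. So $(A_k)$ and \eqref{heatlow} bound the norm of the main term from below by $cr^{-(\beta+1)/2}K^{k/2}$. Therefore
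\begin{equation}\label{step1}
\|E_J(\chi*\hat u^{k+1})(t,x)\|_2\ge(r^{-\beta}K^k)^{1/2}\big(c-C\delta r^{-1/2}\big).
\end{equation}

\textbf{Step 2. The products.} Let $l\ge2$ and $j_1+\dots+j_l=k+1$. Since $r^{-\beta}\le CK$, \eqref{win} gives, uniformly in $y$,
\[
\|E_J(\hat u^{j_1}\diamond\dots\diamond\hat u^{j_l})(t,y)\|_2^2\le Cr^{-l\beta}K^{k+1-l}\le Cr^{-\beta}K^k\cdot\frac{r^{-\beta}}K .
\]
The term of $\hat\sigma_{k+1}$ with $l=1$ is $G'(\bar u^0)\hat u^{k+1}$. Inside the convolution with $\eta_\delta$ at the point $x$, we replace $G'(\bar u^0(t,\cdot))$ by its value at $x$. By \eqref{eta} and \eqref{win}, this costs at most $C\delta(r^{-\beta}K^k)^{1/2}$. Combining these bounds with \eqref{step1} for $\chi=\eta_\delta$, we obtain
\begin{equation}\label{step2}
\|E_J(\eta_\delta*\hat\sigma_{k+1})(t,x)\|_2\ge(r^{-\beta}K^k)^{1/2}\Big(c-C\delta r^{-1/2}-C(r^{-\beta}/K)^{1/2}\Big).
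\end{equation}

\textbf{Step 3. Choice of the windows.} If $\beta>0$, take $r=M\delta^2$, so that $r^{-\beta}=M^{-\beta}K$. For a large constant $M\ge M_k$, the brackets in \eqref{step1} and \eqref{step2} exceed a positive constant. This proves $(A_{k+1})$ with $M_{k+1}=3M$.

If $\beta=0$, take $r=3^jh_k$ for all $j\ge0$ with $3r\le h_{k+1}$. For small $\delta$ the brackets again exceed a positive constant, because $\delta r^{-1/2}\le\delta^{1/2}$ and $K\to\infty$. There are at least $cK$ such windows. They do not overlap and they lie in $[t-h_{k+1},t]$. Summing the squares of \eqref{step2} and using orthogonality proves $(A_{k+1})$.

\textbf{Step 4. Conclusion.} The first inequality of the proposition follows from $(A_k)$. The second follows from \eqref{step1} with the Dirac mass and the windows of Step 3. For the third, take a smooth $\phi$ with $D_i^*\phi(x_0)\ne0$ and put $f_s=D_i^*P_{t_0-s}*\phi$. By \eqref{weak}, \eqref{comm} and \eqref{coefup},
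\[
\|\langle\bar u^{k+1}(t_0),\phi\rangle\|_2\ge\Big(\int_0^{t_0}\!\!\int|f_s(z)|^2\|(\eta_\delta*\sigma_k)(s,z)\|_2^2\,dz\,ds\Big)^{1/2}-C\delta K^{k/2}.
\]
Since $|f_s(z)|\ge c$ near $(t_0,x_0)$, the right side is at least $cK^{k/2}$ for small $\delta$.
\end{proof}

\section{Higher order fluctuations for smooth coefficients}\label{sec:smooth}
\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Put $v_n=\eps^{n/2}w_n$ and $g_n=G(u)-\sum_{k<n}\eps^{k/2}\sigma_k$. Then $v_n=\eps^{1/2}\I[g_n]$.

\textbf{Step 1. Upper bounds.} We claim that for all $n\ge0$ and $p\ge2$, if $\lambda\le\lambda_0(n,p)$, then
\begin{equation}\label{ind}
\tn{g_n}_p\le C\lambda^{n/2},\qquad\tn{v_n}_p\le C\lambda^{(n+1)/2}.
\end{equation}
By Lemma~\ref{lem:pt}, the first bound implies the second. For $n=0$ the claim follows from Lemma~\ref{lem:apriori} and \eqref{alg}. Let $n\ge1$ and assume the claim for smaller indices. Taylor's formula reads
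\begin{equation}\label{taylor}
G(u)=\sum_{l<n}\frac{G^{(l)}(\bar u^0)}{l!}v_0^l+v_0^nH_n,\qquad H_n=\int_0^1\frac{(1-s)^{n-1}}{(n-1)!}G^{(n)}(\bar u^0+sv_0)\,ds .
\end{equation}
By \eqref{alg} and the case $n=0$, we have $\tn{H_n}_{2p}\le C$ and hence $\tn{v_0^nH_n}_p\le C\lambda^{n/2}$.

In the sum over $l$, insert $v_0=\sum_{1\le j<n}\eps^{j/2}\bar u^j+v_{n-1}$ and multiply out. Assign weight $j$ to $\eps^{j/2}\bar u^j$ and weight $n$ to $v_{n-1}$. By \eqref{coefup}, \eqref{alg} and the induction hypothesis, a monomial of total weight $k$ has norm at most $C\lambda^{k/2}$. For $k<n$, the monomials of weight $k$ add up to $\eps^{k/2}\sigma_k$, by \eqref{sigma}. So $g_n$ consists of $v_0^nH_n$ and finitely many monomials of weight at least $n$. Only finitely many moments have been used, and \eqref{ind} follows.

The second bound of \eqref{ind} gives \eqref{up1}. The first gives \eqref{up2}, by Lemma~\ref{lem:neg} with $p$ large.

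\textbf{Step 2. Lower bounds.} We have $w_n=\eps^{1/2}(\bar u^{n+1}+w_{n+1})$. Proposition~\ref{prop:low} and the upper bounds for $w_{n+1}$ yield
\begin{align*}
\|w_n(t_0,x_0)\|_2&\ge(\eps K^{n+1})^{1/2}(c-C\lambda^{1/2}),\\
\big\|\,\|w_n(t_0)\|_{H^{-\kappa}}\big\|_2&\ge(\eps K^{n})^{1/2}(c-C\lambda^{1/2}).
\end{align*}
After decreasing $\lambda_0$, the brackets exceed $c/2$. The upper bounds with $p=4$ and the Paley--Zygmund inequality give \eqref{low1} and \eqref{low2}.
\end{proof}

\section{Higher order fluctuations for non-smooth coefficients}\label{sec:irr}
Step 2 above uses only Proposition~\ref{prop:low} and the upper bounds. It therefore suffices to prove the upper bounds in Theorem~\ref{thm:irr}.

\begin{proof}[Proof of Theorem~\ref{thm:irr}(a)]
Theorem~\ref{thm:reg} applies to $\rho$, which has the same expansion coefficients as $u$. The two agree on $\{\tau>T\}$, and $u$ is bounded. By H\"older's inequality and the case $n=0$ of Theorem~\ref{thm:reg}, the difference $u-\rho$ is at most $C\,\PP(\tau\le T)^{1/(2p)}$ in the norms of both \eqref{up1} and \eqref{up2}.

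We have $K\le C\ell^{-d}$ and $\ell^{-1}\le e^{\lambda_0/\lambda}$. So for small $\lambda_0$, Theorem~\ref{thm:life}(i) gives
\[
K^{1/2}\,\PP(\tau\le T)^{1/(2p)}\le C\exp\Big(\frac{(d+1)\lambda_0-c/(2p)}\lambda\Big)\le C\lambda^{(n+1)/2}.
\]
Hence $\eps^{-n/2}(u-\rho)$ is at most $C(\eps K^n)^{1/2}$ in both norms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}(b)]
Let $N_p(g)=\sup_{t,x}\|g(t,x)\|_p$ for $i=1$ and $N_p(g)=\|g\|_{\LL^p}$ for $i=2$. These norms satisfy H\"older's inequality, and
\[
N_p(\I[g])\le C_pK^{1/2}N_p(g),\qquad p\ge2 .
\]
For $i=1$ this is Lemma~\ref{lem:pt}. For $i=2$ it is \cite[Lemma 3.4]{GWZ}, which follows from Krylov's parabolic Littlewood--Paley inequality \cite{Kry1} and the first bound in \eqref{eta}.

By linear growth, $N_p(v_0)\le C_p\lambda^{1/2}(1+N_p(v_0))$. Since $N_p(v_0)$ is finite, $N_p(v_0)\le C\lambda^{1/2}$ for small $\lambda$. Next, for $n\ge1$, $a\in[a_-,a_+]$ and every $v\in\R$,
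\[
\Big|G(a+v)-\sum_{l<n}\frac{G^{(l)}(a)}{l!}v^l\Big|\le C|v|^n .
\]
For $|v|\le\gamma$ this is Taylor's theorem, and for $|v|>\gamma$ it follows from linear growth. Thus the first identity in \eqref{taylor} holds with some field $H_n$ satisfying $|H_n|\le C$. The proof of \eqref{ind} now goes through with $N_p$ in place of $\tn\cdot_p$, and Lemma~\ref{lem:neg} gives \eqref{up2}. For the lower bound in $\LL^p$ when $i=2$, integrate the second inequality of Proposition~\ref{prop:low} over $O$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $\beta\ge0$, we have $\lambda\log(1/\delta)\le C\eps K^2$. Each of the two scaling conditions therefore implies $\lambda\log(1/\delta)\to0$. Sufficiency follows from Theorems~\ref{thm:life}(i) and~\ref{thm:irr}(a).

Conversely, suppose $\PP(\tau>T)\to1$. By Theorem~\ref{thm:life}(ii), $\lambda\log(1/\delta)$ stays bounded, so $\lambda\to0$. Then \eqref{low1} and \eqref{low2} apply to $\rho$, which equals $u$ with probability tending to one. This proves necessity.
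\end{proof}

\section{Gaussian limits and the critical scaling}\label{sec:limit}
Throughout this section $\beta>0$.

\subsection{Stationary fields}
Let $\mathsf W$ be a white noise on $\R\times\R^d$, scalar for $i=1$ and $\R^d$-valued for $i=2$. Let $\mathsf H$ be the space of square integrable functionals of its restriction to negative times. We identify $\Phi\in\mathsf H$ with the stationary adapted field $\Phi(s,y)$ obtained by shifting the noise by $(s,y)$. This field is mean square continuous. Put $C_\Phi(y)=\E[\Phi(0,0)\Phi(0,y)]$ and $\eta*\Phi=\int\eta(y)\Phi(0,-y)dy$. Then $\mathfrak m(\Phi)=\E|\eta*\Phi|^2$.

Let $\mathsf q_r=\mathsf P_r$ for $i=1$ and $\mathsf q_r=\nabla\mathsf P_r$ for $i=2$, and define
\[
\J\Phi=\int_{-\infty}^0\big\langle\eta*\big(\mathsf q_{-s}(-\,\cdot)\Phi(s,\cdot)\big),d\mathsf W(s)\big\rangle .
\]
It\^o's isometry and the identity $\Delta\mathsf P_{2r}=\frac12\partial_r\mathsf P_{2r}$ give
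\begin{equation}\label{cov}
C_{\J\Phi}=\int_0^\infty\mathsf P_{2r}*(RC_\Phi)\,dr\quad(i=1),\qquad C_{\J\Phi}=\tfrac12RC_\Phi\quad(i=2).
\end{equation}
In particular $\|\J\Phi\|_2^2\le\Gamma\|\Phi\|_2^2$. If $\lambda_*\Gamma\Lip(G)^2<1$, the contraction principle gives a unique $Z_a\in\mathsf H$ with
\begin{equation}\label{Z}
Z_a=a+\lambda_*^{1/2}\J[G(Z_a)],
\end{equation}
and $a\mapsto Z_a$ is Lipschitz. For $a\in[a_-,a_+]$ we also define recursively $Z_a^{k+1}=\J\Sigma_{k,a}$, where $\Sigma_{k,a}$ is given by \eqref{sigma} with $a$ and $Z_a^j$ in place of $\bar u^0$ and $\bar u^j$. These variables lie in finite sums of chaoses, so they have all moments.

\subsection{Two-scale limits}
A \emph{profile} is an element $\Phi=(\Phi_{t,x})$ of $\mathsf L=L^2([0,T]\times\T^d;\mathsf H)$. It is \emph{local} if, for some $N$, all $\Phi_{t,x}$ depend only on the noise in $[-N,0]\times[-N,N]^d$. Local profiles are dense in $\mathsf L$.

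Extend $W$ independently to negative times, enlarging the filtration accordingly. For $\delta<1/(2N)$, the rescaled noise $\delta^{1+d/2}\xi(t+\delta^2\cdot,x+\delta\,\cdot)$ is a white noise on the above box. For a local profile $\Psi$, let $\Psi^\delta(t,x)$ be the functional $\Psi_{t,x}$ evaluated at this noise. The map $\Psi\mapsto\Psi^\delta$ is linear, commutes with pointwise functions, and satisfies $\|\Psi^\delta\|_{\LL^2}=\|\Psi\|_{\mathsf L}$.

For $g^\delta\in\LL^2$ and $\Phi\in\mathsf L$, we write $g^\delta\ts\Phi$ if
\[
\lim_{\delta\to0}\|g^\delta-\Psi^\delta\|_{\LL^2}=\|\Phi-\Psi\|_{\mathsf L}\quad\text{for every local }\Psi .
\]
Clearly $\Psi^\delta\ts\Psi$. The triangle inequality shows that $g^\delta\ts\Phi$ and $h^\delta\ts\Phi'$ imply $\|g^\delta-h^\delta\|_{\LL^2}\to\|\Phi-\Phi'\|_{\mathsf L}$. It also gives the following approximation principle:
\begin{equation}\label{approx}
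g_j^\delta\ts\Phi_j,\quad\Phi_j\to\Phi\text{ in }\mathsf L,\quad\lim_{j}\limsup_{\delta}\|g^\delta-g_j^\delta\|_{\LL^2}=0\quad\Longrightarrow\quad g^\delta\ts\Phi .
\end{equation}

\begin{lemma}\label{lem:ts}
Let $g^\delta\ts\Phi$ and $h^\delta\ts\Phi'$.
\begin{description}
\item[(a)] $F(g^\delta,h^\delta)\ts F(\Phi,\Phi')$ for Lipschitz $F$, and $fg^\delta\ts f\Phi$ for bounded deterministic $f$. If $g^\delta$ and $h^\delta$ are bounded in $\LL^6$, then $g^\delta h^\delta\ts\Phi\Phi'$.
\item[(b)] $K^{-1/2}\I[g^\delta]\ts\J\Phi$ and $\eta_\delta*g^\delta\ts\eta*\Phi$, where $\J$ and $\eta*$ act on each $\Phi_{t,x}$.
\item[(c)] $\int_0^t\!\int g^\delta h^\delta\to\int_0^t\!\int\E[\Phi\Phi']$ in $L^1(\Omega)$ for each $t\le T$.
\end{description}
\end{lemma}
\begin{proof}
(a) The first two statements are immediate for $g^\delta=\Psi^\delta$ and $h^\delta=\Psi'^{\,\delta}$ with local $\Psi,\Psi'$. They extend by \eqref{approx}. For the product, let $F_j$ be the truncation to $[-j,j]$. Then $\|g^\delta h^\delta-F_j(g^\delta)F_j(h^\delta)\|_{\LL^2}\le C/j$ and $F_j(g^\delta)F_j(h^\delta)\ts F_j(\Phi)F_j(\Phi')$. These limits form a Cauchy sequence in $\mathsf L$, and they converge almost everywhere to $\Phi\Phi'$. Now apply \eqref{approx}.

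(b) By Lemma~\ref{lem:L2}, the operators $K^{-1/2}\I$ are uniformly bounded on $\LL^2$. By linearity and \eqref{approx}, it suffices to treat $g^\delta=f\Psi^\delta$, where $f\in C_c^\infty((0,T)\times\T^d)$, $\Psi\in\mathsf H$ is local, and $y\mapsto\Psi(0,y)$ is Lipschitz in $L^2(\Omega)$. Such $\Psi$ are dense, as one sees by mollifying in $y$. For these fields $\tn{g^\delta}_2\le C$ with $\theta=0$.

We modify $K^{-1/2}\I[g^\delta](t,x)$ in three steps. The errors are measured in $L^2(\Omega)$, uniformly in $(t,x)$ and in small $\delta$.
\begin{enumerate}
\item Restrict the time integral to $\delta^2/A\le t-s\le A\delta^2$. By \eqref{b}, the squared error is at most $C(A^{-1/2}+A^{-\beta})$.
\item The kernels $q_{t-s}$ and $\eta_\delta$ are periodizations of kernels on $\R^d$. Cut off both of these at $|y|\le B\delta$. This changes $q_{t-s}$ by $\delta^{1-i}o(1)$ and $\eta_\delta$ by $o(1)$ in $L^1$, as $B\to\infty$ with $A$ fixed. Use the second alternative in \eqref{young} for the first change and the first alternative for the second change. The error is $o(1)$.
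\item Replace $f(s,y)$ by $f(t,x)$. The error is at most $C_{A,B}\delta$.
\end{enumerate}
Let $\J_{A,B}\Psi$ be obtained from $\J\Psi$ by restricting to $1/A\le-s\le A$ and cutting off $\mathsf q$ and $\eta$ at $|y|\le B$. This functional is local. For small $\delta$, parabolic rescaling shows that the modified expression is exactly $(f\J_{A,B}\Psi)^\delta(t,x)$. Moreover $\J_{A,B}\Psi\to\J\Psi$ in $\mathsf H$ as first $B\to\infty$ and then $A\to\infty$. So \eqref{approx} gives the first claim. The second follows in the same way, by cutting off $\eta$ and freezing $f$.

(c) By density and bilinearity, we may take $g^\delta=f\Psi^\delta$ and $h^\delta=f'\Psi'^{\,\delta}$ with bounded deterministic $f,f'$ and bounded local $\Psi,\Psi'\in\mathsf H$. The integral then has the asserted mean. Values of the integrand at spatial distance greater than $C\delta$ are independent, so the variance is $O(\delta^d)$.
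\end{proof}

\begin{lemma}\label{lem:clt}
Let $g^\delta\ts\Phi$ and $\kappa>\beta+1$. Then $\I[g^\delta]$ converges in law in $C([0,T];H^{-\kappa})$ to the solution of $\partial_tU=\Delta U+D_i(\mathfrak m(\Phi_{t,x})^{1/2}\xi)$ with $U(0)=0$.
\end{lemma}
\begin{proof}
Consider the martingales $M_m$ of \eqref{modes} with $g=g^\delta$. By Lemma~\ref{lem:ts}, we have $\eta_\delta*(g^\delta D_i^*e_m)\ts(\eta*\Phi)D_i^*e_m$ componentwise, and
\[
\langle M_m,M_{m'}\rangle_t\to\int_0^t\!\!\int\mathfrak m(\Phi_{s,x})\,D_i^*e_m\cdot D_i^*e_{m'}\,dx\,ds\quad\text{in }L^1(\Omega).
\]
Continuous vector martingales started at zero, whose brackets converge in probability to a continuous deterministic limit, converge in law to the Gaussian martingale with that bracket \cite[Theorem 7.1.4]{EK}. Since
\[
X_m(t)=M_m(t)-\mu_m\int_0^te^{-\mu_m(t-s)}M_m(s)\,ds,
\]
any finite number of modes $X_m$ converge jointly in law in $C([0,T])$ to the modes of $U$. The same formula and Doob's inequality give $\E\sup_t|X_m(t)|^2\le C\langle m\rangle^{2i-2}$, uniformly in small $\delta$, and likewise for $U$. This is summable against $\langle m\rangle^{-2\kappa}$, so the high modes are uniformly negligible.
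\end{proof}

\subsection{Proof of Theorem~\ref{thm:lim}}
\begin{proof}
(i) By \eqref{coefup}, the fields $K^{-k/2}\bar u^k$ and $K^{-k/2}\sigma_k$ are bounded in every $\LL^p$. An induction with Lemma~\ref{lem:ts} gives
\[
K^{-k/2}\sigma_k\ts\Sigma_{k,\bar u^0(t,x)},\qquad K^{-(k+1)/2}\bar u^{k+1}\ts Z^{k+1}_{\bar u^0(t,x)} .
\]
Lemma~\ref{lem:clt} now shows that $K^{-n/2}\bar u^{n+1}=\I[K^{-n/2}\sigma_n]\Rightarrow\mathcal U[\nu_n]$. Furthermore,
\[
(\eps K^n)^{-1/2}w_n=K^{-n/2}\bar u^{n+1}+K^{-n/2}w_{n+1},
\]
and the last term is $O(\lambda^{1/2})$ by \eqref{up2}.

For the positivity of $\nu_n(a)$, take $u_0\equiv a$. Then $K^{-n}\|\eta_\delta*\sigma_n\|_{\LL^2}^2\to T\nu_n(a)$ by Lemma~\ref{lem:ts}(b). If $GG'(a)\ne0$, Proposition~\ref{prop:low} bounds the left side away from zero.

(ii) By Lemma~\ref{lem:L2}, $\lambda\Gamma_\delta\Lip(G)^2$ converges to a number less than one. So the iterates \eqref{picard} converge to $u$ in $\LL^2$, uniformly in small $\delta$. By Lemma~\ref{lem:ts} and induction on $j$, the iterate $\rho_j$ two-scale converges to the $j$-th Picard iterate of \eqref{Z} with $a=\bar u^0(t,x)$. Hence \eqref{approx} gives $u\ts Z_{\bar u^0(t,x)}$, and so $G(u)\ts G(Z_{\bar u^0(t,x)})$. Since $\eps^{-1/2}(u-\bar u^0)=\I[G(u)]$, Lemma~\ref{lem:clt} completes the proof.
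\end{proof}

\section{Applications}\label{sec:app}
In the first two examples, $G(u)=\sqrt u$ with $a_->0$, or $G(u)=\sqrt{u(1-u)}$ with $0<a_-\le a_+<1$. For small $\gamma$, H3 holds and $G$ has no zero in $I_\gamma$. We have $GG'=\frac12$ in the first case and $GG'(u)=\frac12-u$ in the second. So H4 holds whenever $\beta\ge0$, except in the second case with $u_0\equiv\frac12$, which we exclude.

\begin{example}[Dawson--Watanabe and Fleming--Viot equations]
Let $i=1$ and $n\ge1$. In the sense of Corollary~\ref{cor}, the pointwise expansion of order $n$ holds exactly when
\[
\eps\log^{n+1}(1/\delta)\to0\quad(d=2),\qquad\eps\delta^{-(n+1)(d-2)}\to0\quad(d\ge3).
\]
The lifetime threshold is at $\eps\log^2(1/\delta)\asymp1$ for $d=2$, and at $\eps\delta^{2-d}\log(1/\delta)\asymp1$ for $d\ge3$. Global solutions satisfy the remainder bounds beyond this threshold too, as long as $\eps K\le\lambda_0$. For $d=1$, the upper bounds hold for all small $\eps$, uniformly in $\delta$.
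\end{example}

\begin{example}[Dean--Kawasaki equation and symmetric simple exclusion]
Let $i=2$ and $\eps=1/N$. The lifetime threshold is at $N\delta^d\asymp\log(1/\delta)$. For $n\ge2$, the expansion of order $n$ holds in $H^{-\kappa}$ exactly when $N\delta^{nd}\to\infty$. By \eqref{cov}, $\nu_1=\frac12(GG')^2\int R^2$. So if $\delta\to0$ and $N\delta^d/\log(1/\delta)\to\infty$, the stopped solution of the Dean--Kawasaki equation satisfies
\[
N\delta^{d/2}\big(u-\bar u^0-N^{-1/2}\bar u^1\big)\Rightarrow U,\qquad\partial_tU=\Delta U+\Big(\frac18\int R^2\Big)^{1/2}\nabla\cdot\xi,\quad U(0)=0 .
\]
\end{example}

\begin{example}[Linear conservative noise]\label{ex:lin}
Let $i=2$ and $G(u)=u$. By \eqref{cov} and \eqref{Z}, $C_{Z_a}=a^2+\frac12\lambda_*RC_{Z_a}$. Hence, for $\lambda_*R(0)<2$,
\[
\nu_*(a)=a^2\int_{\R^d}\frac{R(y)}{1-\frac12\lambda_*R(y)}\,dy .
\]
For $\lambda_*>0$ and $a\ne0$ this exceeds $G(a)^2$, so the renormalization in Theorem~\ref{thm:lim}(ii) is nontrivial. For $\lambda_*R(0)\ge2$ and $a\ne0$, the same identity at $y=0$ shows that \eqref{Z} has no square integrable solution.
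\end{example}

\end{document}
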